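# Upper and Lower Bounds on τ Decays into Strange Scalar States

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $u$–$s$ mass difference allows the τ to decay into strange $0^+$ states, but predictions of the rate rely on models of the inelastic region. We show that analyticity, unitarity, the Callan–Treiman theorem and one perturbative sum rule confine the branching fraction for S-wave $\tau\to\nu_\tau K\pi$ to lie between $(2.2\pm0.2)\times10^{-4}$ and $(5.5\pm0.3)\times10^{-4}$. No assumption is made about resonances, about zeros of the form factor, or about its phase above 1.45 GeV. Inelasticity below that energy is included through a bound on its size, so that no channel is assumed to decouple. Explicit examples show that the same input cannot give a window narrower than $(2.7\text{–}4.8)\times10^{-4}$.

---

The Belle spectrum for $\tau\to\nu_\tau K_S\pi$ [1] contains a component near threshold that is attributed to the S wave. The corresponding nonstrange decays require a second-class current and are strongly suppressed [2]. Lipkin [3] showed that in the strange sector the weak vertex suppresses scalar relative to pseudoscalar production only by $[(m_s-m_u)/(m_s+m_u)]^2$. This factor is near unity for current masses and near 4% for constituent masses, and he left the choice to experiment. It does not by itself determine a rate.

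Later calculations obtain a rate by constructing the scalar $K\pi$ form factor. A coupled-channel solution gives $(3.88\pm0.19)\times10^{-4}$ for the S-wave branching fraction [4]. A more recent construction describes the inelastic region by resonance exchange and takes $K\eta$ to decouple [5]. A 2026 analysis still estimates the uncertainty in this form factor from the difference between two models [6].

The method of unitarity bounds [7] avoids such models. It has been used for the slope and curvature of the scalar form factor in $K_{\ell3}$ decay [8], and for the modulus of the pion form factor in the elastic region [9]. We take the conformal map and outer functions from that work. Those treatments impose Watson's theorem exactly wherever the phase is used. We replace it by the unitarity inequality for inelastic scattering [10]. A known discontinuity on an inner cut was treated in ref. [11]; here the discontinuity is unknown, and we control it by the same sum rule that controls the high-energy region. The result is

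$$(2.2\pm0.2)\times10^{-4}\ \le\ \mathcal B_S\ \le\ (5.5\pm0.3)\times10^{-4}.\tag{1}$$

Here $\mathcal B_S$ counts S-wave $K\pi$ pairs of both charge combinations, together with all other strange scalar states heavier than 1.45 GeV. We know of no earlier model-independent lower bound or two-sided bound on this rate.

We work in the isospin limit, with all dimensional quantities in GeV. Let $f(s)$ be the scalar $K\pi$ form factor, and define

$$s_\pm=(M_K\pm M_\pi)^2,\qquad \Delta=M_K^2-M_\pi^2,\qquad \sigma=\frac{\sqrt{(s-s_+)(s-s_-)}}{s}.$$

The divergence of the vector current is $i(m_s-m_u)\bar su$, with current quark masses. Write the spectral function of its correlator $\Psi$ as

$$\frac1\pi\,{\rm Im}\,\Psi(s)=cR(s),\qquad c=\frac{3\Delta^2}{32\pi^2}.\tag{2}$$

The $K\pi$ states contribute $\sigma|f|^2$ to $R$, and all other states contribute positively. With $s_c=2.1$ and $I=(s_+,s_c)$, the branching fraction is

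$$\mathcal B_S=\mathcal N J,\qquad J=\int_I w\,\sigma|f|^2\,ds+\int_{s_c}^{m_\tau^2}wR\,ds,\tag{3}$$

where

$$w=\frac{(1-s/m_\tau^2)^2}{s^2},\qquad \mathcal N=\frac{G_F^2|V_{us}|^2S_{EW}\,m_\tau^3\,c}{16\pi\,\Gamma_\tau}.$$

We use three pieces of information.

1. Analyticity. The form factor is real analytic in the plane cut along $s\ge s_+$, continuous up to the cut, and polynomially bounded. The values $f(0)$ and $f(\Delta)$ are known.

2. The sum rule. With $k(s)=(s+Q^2)^{-3}$ and $Q^2=4$,

$$\int_{s_+}^\infty kR\,ds=\frac{\Psi''(-Q^2)}{2c}\le\chi .\tag{4}$$

3. Scattering. On $I$ the isospin-$\frac12$ S-wave $K\pi$ matrix element is $\eta e^{2i\delta}$. The phase shift $\delta$ is known, is Hölder continuous and vanishes at threshold. Only an upper limit on $1-\eta$ is needed.

Consider first the consequence of unitarity. Put $g=fe^{-i\delta}$ on the upper edge of $I$. The state created by the current at mass squared $s$ has squared norm $R$. By time reversal, its overlaps with the normalized states $e^{i\delta}|K\pi,{\rm out}\rangle$ and $e^{-i\delta}|K\pi,{\rm in}\rangle$ are $\sqrt\sigma\,g$ and $\sqrt\sigma\,g^*$. These two states have overlap $\eta$, so their sum and difference are orthogonal, with squared norms $2(1\pm\eta)$. Bessel's inequality gives the known result [10]

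$$R\ \ge\ \sigma\left[\frac{2({\rm Re}\,g)^2}{1+\eta}+\frac{2({\rm Im}\,g)^2}{1-\eta}\right].\tag{5}$$

This holds for any number of open channels. Where $\eta=1$ it requires ${\rm Im}\,g=0$, and the second term is omitted. Inserting (5) in (4) and using $2/(1+\eta)\ge1$ gives

$$\int_I k\sigma({\rm Re}\,g)^2ds+X^2+Y^2\le\chi,\tag{6}$$

where

$$X^2=\int_{s_c}^\infty kR\,ds,\qquad Y^2=\int_I \frac{2k\sigma({\rm Im}\,g)^2}{1-\eta}\,ds .$$

Thus $X$ measures the unknown high-energy contribution and $Y$ measures the departure from Watson's theorem. We next show that these two numbers control $g$ throughout $I$.

Let $P=\sqrt{s_c-s}$ with ${\rm Re}\,P\ge0$. Denote its values at $s=0$, $s_\pm$ and $-Q^2$ by $P_0$, $P_\pm$ and $P_Q$. Define

$$z=\frac{P_0-P}{P_0+P},\qquad E(s)=\exp\left[\frac P\pi\int_I\frac{\delta(s')\,ds'}{\sqrt{s_c-s'}\,(s'-s)}\right],\qquad \phi^2=\frac{\pi P(P+P_+)(P+P_-)}{P_0(P+P_Q)^6},\tag{7}$$

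with $\phi>0$ for real $s<s_c$. The variable $z$ maps the plane cut along $s\ge s_c$ onto the unit disk, and maps $I$ onto a real segment ending at $z=1$. The function $E$ and its inverse are bounded. It has phase $\delta$ on $I$ and modulus one for $s>s_c$.

The function $F=\phi f/E$ is therefore real analytic in the disk cut along that segment. On the upper edge of the segment $g=uF$, where $u=|E|/\phi$. On the circle $z=e^{i\alpha}$ one has $|\phi|^2d\alpha/\pi=k\sigma\,ds$, so the mean of $|F|^2$ over the circle is at most $X^2$.

The values of $F$ are known at $z=0$ and at $z=a\equiv z(\Delta)$. Introduce

$$\bar F(z)=F(0)+\frac{(1-a^2)[F(a)-F(0)]}{a}\,\frac{z}{1-az},\qquad b(z)=\frac{z(z-a)}{1-az}.\tag{8}$$

Then $\bar F$ agrees with $F$ at both points, and $|b|=1$ on the circle.

Now integrate $F(x)/[b(x)(x-z)]$ around the cut disk. The same expression with $\bar F$ in place of $F$ is a rational function that falls as $x^{-2}$ and has poles only at $0$, $a$ and $z$. Its residues sum to zero. The residues for $F$ therefore sum to $[F(z)-\bar F(z)]/b(z)$, and

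$$\frac{F(z)-\bar F(z)}{b(z)}=\frac1{2\pi i}\oint_{|x|=1}\frac{F(x)\,dx}{b(x)(x-z)}+\frac1\pi\int_{z(s_+)}^1\frac{j(x)\,dx}{x-z},\qquad j=\frac{{\rm Im}\,g}{ub}.\tag{9}$$

Possible growth at $s=\infty$ is handled by multiplying $F$ by $(1+\epsilon P)^{-n}$ and letting $\epsilon\to0$ by dominated convergence.

For real $z$ the first integral in (9) is real. By the Schwarz inequality it is at most $X/\sqrt{1-z^2}$ in magnitude. On $I$ we thus have

$${\rm Re}\,g=\bar f+X\xi\,t+h,\qquad |t(s)|\le1,\tag{10}$$

with

$$\bar f=u\bar F,\qquad \xi=\frac{ub}{\sqrt{1-z^2}},\qquad h=ub\,Hj .$$

Here $Hj$ is the Hilbert transform of $j$, that is, the principal value of the last term in (9). The functions $\bar f$ and $\xi$ are known, and both are positive for the input used below.

The term $h$ cannot be bounded point by point in the inelastic region, but its integrals can. Define

$$\Lambda(s)=k\sigma u^2b^2\,\frac{ds}{dz}=4(s_c-s)\,k\sigma\xi^2,\tag{11}$$

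and let $\gamma$ be any number for which

$$1-\eta(s)\le2\gamma^2\Lambda(s)\quad\text{on }I.\tag{12}$$

Since $Y^2=\int 2\Lambda j^2\,dz/(1-\eta)$, it follows that $\int j^2dz\le\gamma^2Y^2$. The Hilbert transform preserves the $L^2$ norm on the real line, so also $\int(Hj)^2dz\le\gamma^2Y^2$.

For a weight $v\ge0$ on $I$, write

$$\langle y\rangle_v=\int_I v\sigma y\,ds,\qquad L_v=\frac{v\Lambda}{k},\qquad \hat L_v=\sup_I L_v .$$

Changing variables to $z$ gives $\langle(uby)^2\rangle_v=\int L_v\,y^2dz$. This identity and the Schwarz inequality in $z$ yield, for any real $q(s)$,

$$\langle h^2\rangle_v\le\gamma^2Y^2\hat L_v,\qquad \langle({\rm Im}\,g)^2\rangle_v\le\gamma^2Y^2\hat L_v,\qquad |\langle qh\rangle_v|\le\gamma Y\langle q^2L_v\rangle_v^{1/2}.\tag{13}$$

The lower bound follows directly. For any $q\ge0$, eqs. (3), (10) and (13) give

$$\sqrt{J\langle q^2\rangle_w}\ \ge\ \langle q\,{\rm Re}\,g\rangle_w\ \ge\ \langle q\bar f\rangle_w-X\langle q\xi\rangle_w-\gamma Y\langle q^2L_w\rangle_w^{1/2}.$$

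Since $X^2+Y^2\le\chi$,

$$\sqrt J\ \ge\ \frac{\langle q\bar f\rangle_w-\sqrt\chi\,\left[\langle q\xi\rangle_w^2+\gamma^2\langle q^2L_w\rangle_w\right]^{1/2}}{\langle q^2\rangle_w^{1/2}}.\tag{14}$$

For the upper bound we square (10) and use (13):

$$\langle({\rm Re}\,g)^2\rangle_v\le A+2BX+2\gamma DY+\left(\sqrt C\,X+\gamma\sqrt{\hat L_v}\,Y\right)^2,\tag{15}$$

where

$$A=\langle\bar f^2\rangle_v,\qquad B=\langle\bar f\xi\rangle_v,\qquad C=\langle\xi^2\rangle_v,\qquad D^2=\langle\bar f^2L_v\rangle_v .$$

The ratio $w/k$ decreases on $(s_+,m_\tau^2)$. The last term of (3) is therefore at most $\lambda_0X^2$, with $\lambda_0=w(s_c)/k(s_c)$.

Choose $\lambda>\lambda_0$ and add to $J$ the nonnegative difference of the two sides of (6), multiplied by $\lambda$. The weight multiplying $({\rm Re}\,g)^2$ becomes $w-\lambda k$, which is at most $v=\max(w-\lambda k,0)$. With this $v$ in (15),

$$J\le\lambda\chi+A+\max_{X,Y}\Big\{2BX+2\gamma DY+\big(\sqrt C\,X+\gamma\sqrt{\hat L_v}\,Y\big)^2-(\lambda-\lambda_0)X^2-(\lambda-\gamma^2\hat L_w)Y^2\Big\}.\tag{16}$$

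This $v$ vanishes near $s_c$, where $\xi$ diverges, so the integrals are finite. Equations (14) and (16) are exact consequences of the three assumptions. Any choice of $q$ and $\lambda$ gives valid bounds.

We now turn to the numerical values. We take $M_K=0.496$, $M_\pi=0.13957$, $m_\tau=1.7769$, $|V_{us}|=0.224$, $S_{EW}=1.02$ and a τ lifetime of 290.3 fs. These give $c=4.875\times10^{-4}$ and $\mathcal N=1.671\times10^{-4}$. Lattice averages [12] and the Callan–Treiman theorem [13], with a correction $(-3.5\pm8)\times10^{-3}$ to $f_K/f_\pi=1.1934$, give

$$f(0)=0.9698\pm0.0017,\qquad f(\Delta)=1.190\pm0.008 .\tag{17}$$

The perturbative correlator is [14]

$$\Psi''=\frac{3(m_s-m_u)^2}{8\pi^2Q^2}\left(1+\tfrac{11}3a_s+14.18a_s^2+77.4a_s^3+511.8a_s^4\right),\qquad a_s=\frac{\alpha_s}\pi .\tag{18}$$

With $m_s-m_u=0.0913$ [12] and $\alpha_s=0.30$ at 2 GeV, this gives $\Psi''/2c=0.129$. We adopt $\chi=0.15$. The 16% margin is about six times the last term of the series, while the mass and condensate corrections are of order 1%.

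For the phase shift we use the constrained fit of Peláez and Rodas [15], with their value 0.236 for the Adler zero. On $I$ it is reproduced to about $1.5^\circ$ by the phase of

$$\Omega=\frac{p^2+1.91p+1.26}{(p^2+0.85p+0.42)(p^2+0.27p+1.66)},\qquad p=\sqrt{s_+-s}.\tag{19}$$

This represents $\delta$ on $I$ only and is not a model for $f$. Matching the modulus of each quadratic factor for $s>s_c$ gives $E$ in closed form:

$$E=\Omega\,\frac{(P^2+2.5794P+1.6893)(P^2+0.9230P+0.3535)}{P^2+3.0937P+2.5254}.\tag{20}$$

One then finds $a=0.02853$, $u(0)=35.826$, $u(\Delta)=41.604$ and $\lambda_0=5.772$, and

$$\bar F=0.027070+\frac{0.05370\,z}{1-az}.$$

The integrals can be done by hand. Set $s=s_++(s_c-s_+)\sin^2\theta$ and use steps of $10^\circ$, with weights $W=(\pi/18)\,w\sigma\,ds/d\theta$.

| $\theta$ | $s$ | $\delta$ | $u$ | $\bar f$ | $\xi$ | $W$ | $w/k$ | $\Lambda$ |
|---|---|---|---|---|---|---|---|---|
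| 10° | 0.4551 | 10.0° | 59.86 | 1.817 | 0.1189 | 0.10192 | 312.7 | 0.00030 |
| 20° | 0.6023 | 25.7° | 61.47 | 1.943 | 0.2908 | 0.17508 | 175.9 | 0.00265 |
| 30° | 0.8280 | 42.4° | 55.93 | 1.890 | 0.6781 | 0.13402 | 89.35 | 0.0137 |
| 40° | 1.1047 | 54.1° | 48.94 | 1.812 | 1.441 | 0.07564 | 46.07 | 0.0466 |
| 50° | 1.3992 | 64.1° | 45.85 | 1.905 | 3.070 | 0.03713 | 24.93 | 0.135 |
| 60° | 1.6760 | 79.4° | 45.80 | 2.184 | 6.683 | 0.01683 | 14.33 | 0.347 |
| 70° | 1.9016 | 104.0° | 42.59 | 2.383 | 13.54 | 0.00714 | 8.99 | 0.607 |
| 80° | 2.0489 | 126.9° | 33.64 | 2.258 | 25.75 | 0.00258 | 6.50 | 0.532 |

At $s_c$ one has $\Lambda=1/\pi$. The fit of ref. [15] gives $1-\eta\approx0.004$, $0.009$ and $0.012$ at $\theta=50^\circ$, $60^\circ$ and $70^\circ$, and $0.013$ at $s_c$. It satisfies (12) with $\gamma^2\approx0.02$. We allow five times this inelasticity and take $\gamma^2=0.1$.

In (14) choose $q=\max(\bar f-0.327\xi,0)$, which vanishes beyond $\theta=60^\circ$. Then

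$$\langle q^2\rangle_w=1.459,\quad \langle q\bar f\rangle_w=1.632,\quad\langle q\xi\rangle_w=0.529,\quad\langle q^2L_w\rangle_w=1.16 .\tag{21}$$

In (16) choose $\lambda=9$, so that $v$ vanishes beyond $\theta=70^\circ$. Then

$$A=1.701,\quad B=0.667,\quad C=0.747,\quad D^2=1.37,\quad \hat L_v<2.3,\quad\hat L_w<5.7 .\tag{22}$$

The integrands are even in $\theta$ at threshold, so the trapezoidal rule needs a correction only at the upper end. The Euler–Maclaurin corrections are included above. They are 0.013 for $\langle q\xi\rangle_w$, and 0.001, 0.008 and 0.046 for $A$, $B$ and $C$. Simpson's rule on the last interval gives the same integrals within 0.002.

The quadratic form in (16) is negative definite. Its maximum is 0.18 for $\gamma=0$ and 0.21 for $\gamma^2=0.1$. The bounds are

$$1.39\le J\le3.24\quad(\gamma=0),\qquad\qquad 1.32\le J\le3.26\quad(\gamma^2=0.1).\tag{23}$$

Allowing for inelasticity thus changes the lower bound by 5% and the upper bound by 1%.

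We propagate the input errors to first order, evaluating the derivatives at $\gamma=0$. The derivatives of the lower bound with respect to $\ln f(0)$ and $\ln f(\Delta)$ are $-7.2$ and $10.3$. Those of the upper bound are $-9.6$ and $13.3$. The errors in (17) therefore shift the two bounds by 0.07 and 0.09.

A change $\varepsilon(\theta)$ in the phase shift changes $\ln|E|$ linearly, through (7). Each bound then changes by $\int r(\theta)\varepsilon(\theta)\,d\theta$, with angles in radians. Evaluating the principal values midway between the tabulated points gives approximately

| $\theta$ | 5° | 15° | 25° | 35° | 45° | 55° | 65° | 75° | 85° |
|---|---|---|---|---|---|---|---|---|---|
| $r$, lower | −5.8 | −7.6 | −1.9 | 0.6 | 0.6 | 0.1 | −0.1 | −0.2 | −0.2 |
| $r$, upper | −7.1 | −10.1 | −3.8 | −0.2 | 0.8 | 1.2 | 1.5 | 0.8 | 0.7 |

We allow $|\varepsilon|\le\min(0.1\,\delta,3^\circ)$ and take the least favorable sign at every energy. The resulting shifts are 0.08 and 0.15. The same table converts the bounds to any other nearby phase shift.

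Finally we assign 3% to $\mathcal N$, for $|V_{us}|$ and for isospin-breaking and radiative effects. Adding the three uncertainties in quadrature and multiplying the second pair in (23) by $\mathcal N$ gives eq. (1). The lower bound uses only $K\pi$ states below 1.3 GeV, and the upper bound can only be helped by dropping states. Both therefore apply to the exclusive S-wave $K\pi$ mode.

Most of the width of this window cannot be removed with the present input. Take $\eta=1$, $R=\sigma|f|^2$ and $F=\bar F+d\,b$ with constant $d$. The functions $\bar F$ and $b$ are orthogonal on the circle. The same quadrature, extended to $90^\circ$, gives

$$\int_{s_+}^\infty kR\,ds=0.037+0.146d+1.34d^2,\qquad \int_Iw\sigma|f|^2ds=2.00+2.49d+3.24d^2 .\tag{24}$$

Both $d=-0.34$ and $d=0.235$ satisfy (4). The region above $s_c$ adds 0.10 and 0.11 to $J$, giving $\mathcal B_S=2.7\times10^{-4}$ and $4.8\times10^{-4}$. These form factors have an integrable singularity at $s_c$. It is removed, with arbitrarily small effect, by a factor $[P/(P+\epsilon)]^{1/2}$ and a readjustment of $\bar F$.

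No argument from the same three assumptions can therefore give a window narrower than $(2.7\text{–}4.8)\times10^{-4}$. The prediction of ref. [4] lies near the center of the window. Its much smaller error rests on its additional dynamical assumptions.

The spectrum near threshold is fixed more closely than the total rate. The first inelastic $0^+$ channel is $K\pi\pi\pi$, which opens at $z_1=0.126$, and $j$ vanishes below it. For $z<z_1$ the Schwarz inequality gives $|Hj|\le\gamma Y/(\pi\sqrt{z_1-z})$. Equation (10) then implies

$$\big|\,|f|-\bar f\,\big|\le\xi\sqrt\chi\left[1+\frac{\gamma^2}{\pi^2(z_1-z)}\right]^{1/2}.\tag{25}$$

For central inputs, $|f|$ lies within 0.05 of 1.82 at a mass of 0.675 GeV, and within 0.13 of 1.94 at 0.776 GeV.

These constraints already test an experimental analysis. Ref. [8] evaluates

$$K=c\int_{s_+}^{1}\frac{\sigma|f|^2\,ds}{s(s+4)^2}$$

for the S wave in Belle's Breit–Wigner fit and obtains $6.6\times10^{-5}$; a later evaluation gives $6.1\times10^{-5}$ [16]. Two dispersive models give $4.0\times10^{-5}$ and $3.7\times10^{-5}$ [8]. With $v=1/[s(s+4)^2]$ for $s<1$ and zero above, we find $A=0.074$, $B=0.019$, $C=0.006$, $D^2=0.004$ and $\hat L_v=0.15$. Equations (13) and (15), with $X^2+Y^2\le\chi$, give

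$$K\le c\left[A+2\sqrt{\chi(B^2+\gamma^2D^2)}+\chi(C+2\gamma^2\hat L_v)\right]=4.9\times10^{-5}\tag{26}$$

for central inputs. The dispersive models satisfy this bound and the central Belle fit does not. We have not propagated the errors of that fit.

The scalar strange decay is thus required to occur at a rate between about 3% and 8% of that of $\tau\to\nu_\tau K$, whose branching fraction is $6.96\times10^{-3}$ [17]. This range follows from QCD with current quark masses, for which the vertex factor of ref. [3] is close to one. A measured ratio near 4% would therefore not be evidence for constituent masses at the weak vertex. Our bounds do not isolate the $K_0^*(1430)$, and we have not treated the axial vector states.

A narrower window needs new information on the form factor. A precise lattice value at $s=-4$ would add a third zero to $b(z)$, at $z=-0.26$, and would multiply $\xi$ by a factor between 0.3 and 0.5 in the region that dominates the rate. An angular separation of the S and P waves in $\tau\to\nu_\tau K\pi$ can already test eqs. (1) and (25) directly.
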